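# Probing $h\to\mu\tau$ below $10^{-5}$ at $e^+e^-$ Higgs factories with a scale-free recoil variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the reach in BR$(h\to\mu\tau)$ of $e^+e^-\to Zh$ at $\sqrt s=240$ GeV, including hadronic $Z$ decays. The limiting background is the muon endpoint of $h\to\tau\tau$. We construct a variable that measures the distance to this endpoint for any $\tau$ decay mode and is exactly independent of the jet energy scale. Its mean variance obeys a sum rule that does not depend on fragmentation, and is 8.7 times smaller than that of the direct recoil estimate. In a Gaussian detector model with initial-state radiation and lost neutrinos, this gives closed expressions for the yields. With the mean resolution of ideal particle flow, the expected 95% CL limits are $9\times10^{-6}$ at FCC-ee and $6\times10^{-6}$ at CEPC. A jet resolution of $30\%/\sqrt E$ weakens both by a factor of two. Backgrounds from misidentified particles are not included.

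## I. Introduction

The Yukawa couplings of the 125 GeV scalar are flavor diagonal in the Standard Model (SM), so an observation of $h\to\mu\tau$ would establish new physics. Extended scalar sectors and dimension-6 operators can generate this decay at rates that rare $\tau$ decays constrain only weakly [1]. The CMS limit is BR$(h\to\mu\tau)<1.5\times10^{-3}$ [2], and the high-luminosity LHC is expected to reach $2.4\times10^{-4}$ (see [3]).

Several groups have studied the prospects at $e^+e^-$ colliders. Kanemura *et al.* [4] identified $h\to\tau\tau$ with a hard decay muon as the main obstacle. Chakraborty, Mondal and Mukhopadhyaya [5] found $3\sigma$ reaches of $2.69\times10^{-3}$ at 250 GeV and $5.83\times10^{-4}$ at 1 TeV, with 1 ab$^{-1}$. Fast simulations of circular colliders give 95% CL limits of $1.4\times10^{-4}$ [6] and $5.9\times10^{-4}$ [7]. A full simulation of CLIC gives sensitivities of order $10^{-4}$–$10^{-5}$ [8]. The latest FCC-ee projection is $8.1\times10^{-5}$ for $1.2\times10^6$ Higgs bosons [3]. The smallest explicit value we know comes from a parton-level ILC study [9]: $3.2\times10^{-5}$ at $3\sigma$, quoted in [6] as a limit of $2.9\times10^{-5}$.

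The endpoint background grows as the square of the resolution on the muon energy in the Higgs frame. We find the best linear measurement of this energy that is valid for all $\tau$ decays, and calculate its resolution. Endpoint cuts are familiar from [4] and from $Z\to\mu\tau$ [10]. Rescaling jet energies by kinematic constraints goes back to LEP, and numerical fits with particle-by-particle errors are described in [11]. What we add are the exact relation (5), the sum rule (8), and the yields and limits that follow from them.

Section II states our assumptions, and Section III constructs the variable. Section IV derives the event rates and the reach. We conclude in Section V.

## II. Scheme of the analysis

We consider $Zh$ production with $Z\to q\bar q,\ ee,\ \mu\mu$, and a $\tau$ that decays to hadrons or to an electron. The number of $Zh$ events is $N=2.2\times10^6$ at FCC-ee [12] and $4\times10^6$ at CEPC [13].

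In the laboratory the Higgs boson has velocity $\beta_h=0.382$ and Doppler factor $D=\gamma_h(1+\beta_h)=1.495$. In the Higgs frame the $Z$ has energy and velocity

$$E=\frac{s-m_h^2-m_Z^2}{2m_h}=134.6~{\rm GeV},\qquad \beta=0.736 .\tag{1}$$

We use no event generation. The calculation rests on the following model, with energies in GeV.

- **Calorimetry.** Each visible $Z$ decay product is treated as massless. Its direction is exact, and its energy has an independent Gaussian error $a\sqrt{E^{\rm lab}}$. In ideal particle flow the error is dominated by neutral hadrons, measured to $30\%/\sqrt E$ in the FCC-ee baseline [12]. They carry about 11% of the energy, so $a=0.1$ reproduces the mean variance. We also consider $a=0.2$ and the traditional jet requirement $a=0.3$ [14].

- **Other errors.** We add an independent Gaussian error of variance $v_0=0.12$ GeV$^2$ to each of our two main cut variables. This covers a muon resolution of 0.2% and a beam energy spread of 222 MeV [15].

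- **Initial-state radiation (ISR).** Photons are lost along the beams. Their total energy $\omega$ follows the soft-photon law [16]
$$P(\omega<\omega_0)=(\omega_0/\omega_*)^{\beta_e},\qquad \beta_e=\frac{2\alpha}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big)=0.117 .\tag{2}$$
Matching to $(1+\frac34\beta_e)(\sigma_{\rm Born}/\sigma)(2\omega_0/\sqrt s)^{\beta_e}$, with $\sigma_{\rm Born}/\sigma\simeq1.18$, gives $\omega_*\simeq14$ GeV. We use (2) in the Higgs frame. The boost changes its normalization by at most $D^{\pm\beta_e}$, and by less than 1% on average.

- **Neutrinos in jets.** About 20% of hadronic $Z$ decays contain a neutrino. We assume that a veto on leptons in jets removes 85% of these. Allowing for small losses, we keep a fraction $f_0=0.60$ of all $Z$ decays that is fully visible. A further $f_1=0.02$ has lost momentum, whose spectrum we leave arbitrary.

- **Preselection.** Hadronic $\tau$ decays are reconstructed with 78% efficiency in these events [17]. With 90% for electrons, this retains $0.648\times0.78+0.178\times0.9=0.67$ of all $\tau$ decays. We allow a factor 0.9 for the muon, final-state radiation and loose cuts. The resulting efficiency $e_0=0.60$ is taken to be flat and common to signal and background.

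## III. Measurement of the muon energy deficit

Let $p$ and $H$ be the muon and Higgs four-momenta, and define

$$\epsilon=1-\frac{2p\cdot H}{m_h^2}.\tag{3}$$

The signal has $\epsilon=m_\tau^2/m_h^2\simeq0$. SM Higgs decays give a continuous spectrum at positive $\epsilon$.

### A. Recoil variable with an ideal detector

Let $\ell$ be the light-like vector along the visible $\tau$ products, normalized by $2p\cdot\ell=m_h^2$. Then $H_0=p+\ell$ is the Higgs momentum under the signal hypothesis. In its rest frame,

$$p=\tfrac12m_h(1,\mathbf u),\qquad \ell=\tfrac12m_h(1,-\mathbf u).$$

Let $P$ be the nominal collision momentum and $\hat Q$ the measured $Z$ momentum. In this frame write $\hat Q=\hat Q^0(1,\boldsymbol\beta)$, and denote components along $\mathbf u$ by a subscript $u$. We define

$$R=P-\hat Q-H_0,\qquad X=R_u-\beta_uR^0 .\tag{4}$$

Rescaling $\hat Q$ shifts $R$ by a multiple of $(1,\boldsymbol\beta)$ and leaves $X$ unchanged. Thus $X$ is exactly independent of the jet energy scale. It does not use the visible $\tau$ energy either.

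Suppose first that the recoil is measured perfectly, so that $R=H-H_0$. Decompose

$$H=c\,p+(1-\epsilon)\ell+T,$$

with $T$ orthogonal to $p$ and $\ell$. The coefficient of $\ell$ follows from (3). The condition $H^2=m_h^2$ gives $c=(1+|\mathbf T|^2/m_h^2)/(1-\epsilon)$. Since $R^0=\frac12m_h(c-1-\epsilon)$ and $R_u=\frac12m_h(c-1+\epsilon)$, we obtain

$$R^0=\frac{m_h^2\epsilon^2+|\mathbf T|^2}{2m_h(1-\epsilon)},\qquad X=m_h\epsilon+(1-\beta_u)R^0\ \ge\ m_h\epsilon .\tag{5}$$

This holds for every Higgs decay and needs no collinear approximation. For the signal, $|\mathbf T|$ is of order $m_\tau$, so $R^0$ and $X$ are a few tens of MeV and can be neglected. Dropping the non-negative $R^0$ of (5) can only increase the background that passes upper cuts on $R^0$ and $X$.

### B. Recoil variable with calorimeter errors

Now include a lost momentum $K=(\omega,\mathbf K)$, with $|\mathbf K|\le\omega$, and the measurement errors. We work to first order in these quantities, in $\epsilon$ and in $|\mathbf T|/m_h$. The rest frames of $H$ and $H_0$ may then be identified in the error terms. Because $h$ is a scalar, $\mathbf u$ is isotropic and independent of the rest of the event.

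Let the $Z$ decay products have momenta $E_i(1,\mathbf n_i)$ in this frame and relative energy errors $\delta_i$. Then

$$R^0=\omega-\sum_i\delta_iE_i,\qquad X=m_h\epsilon+Y-\sum_i\delta_iE_i(\mathbf n_i-\boldsymbol\beta)\cdot\mathbf u,\tag{6}$$

where $Y=(\mathbf K-\omega\boldsymbol\beta)\cdot\mathbf u$.

Since $E_i\le DE_i^{\rm lab}$, we have ${\rm Var}\,\delta_i=a^2/E_i^{\rm lab}\le a^2D/E_i$. We use the larger value from now on. An experiment could reproduce it by adding random noise, so the resulting reach remains attainable.

Momentum conservation gives $\sum_iE_i=E$ and $\sum_iE_i\mathbf n_i=E\boldsymbol\beta$. Hence

$$\sum_iE_i(\mathbf n_i-\boldsymbol\beta)=0,\qquad \sum_iE_i|\mathbf n_i-\boldsymbol\beta|^2=E(1-\beta^2)=\frac{m_Z^2}{E}.\tag{7}$$

The covariance of the two errors in (6) is $a^2D\sum_iE_i(\mathbf n_i-\boldsymbol\beta)\cdot\mathbf u$, which vanishes by (7). Being Gaussian, *the errors on $X$ and $R^0$ are independent in every event*.

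The variance of $X$ is known event by event:

$$\sigma^2=v_0+a^2D\sum_iE_i\,[(\mathbf n_i-\boldsymbol\beta)\cdot\mathbf u]^2 .$$

Its average $\bar\sigma^2$ over $\mathbf u$, and the variance $\sigma_0^2$ of $R^0$, are

$$\bar\sigma^2=v_0+\frac{a^2Dm_Z^2}{3E}=v_0+30.8\,a^2,\qquad \sigma_0^2=v_0+a^2DE=v_0+201\,a^2 .\tag{8}$$

Neither expression depends on the multiplicity, on gluon radiation or on hadronization.

The choice (4) is optimal in the following sense. Any linear estimate of $m_h\epsilon$ that is unbiased for all $T$ has the form $R_u-\lambda R^0$. By independence, its calorimetric variance exceeds that of $X$ by $(\lambda-\beta_u)^2a^2DE$.

Inserting the recoil momentum directly in (3) corresponds to $\lambda=1$. Its mean calorimetric variance is $\frac43a^2DE$, which is larger than ours by $4E^2/m_Z^2=8.7$. For $\lambda=0$ the factor is 2.2.

## IV. Collider analysis

We impose four cuts.

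- **A0:** The event contains a $Z$ candidate, an isolated muon and an oppositely charged $\tau$ candidate. No lepton is found inside a jet.
- **A1:** The component of $\mathbf R-R^0\boldsymbol\beta$ transverse to $\mathbf u$ is below 7 GeV, and $R^0>-3\sigma_0$. These loose cuts are included in $e_0$.
- **A2:** $R^0<\kappa_2\sigma_0$. This vetoes lost energy.
- **A3:** $X<\kappa_1\sigma$. This selects the endpoint.

### A. Muon spectra near the endpoint

**The decay $h\to\tau\tau$.** Each $\tau$ is unpolarized on average. The muon energy fraction $x=1-\epsilon$ has density $(5-9x^2+4x^3)/3$. The branching fraction with $\epsilon<\epsilon_0$ is therefore

$$2\,{\rm BR}(h\to\tau\tau)\,{\rm BR}(\tau\to\mu\nu\bar\nu)\Big(\epsilon_0^2+\frac{\epsilon_0^3-\epsilon_0^4}{3}\Big)\le0.0218\,\epsilon_0^2\Big(1+\frac{\epsilon_0}{3}\Big).\tag{9}$$

**The decay $h\to WW^*$.** Put $r=m_W^2/m_h^2=0.414$. The system recoiling against the muon has mass squared $\epsilon m_h^2<m_W^2$, so the muon comes from the on-shell $W$. Let $ym_h^2$ be the virtuality of the other $W$. Let $w=(1-\cos\theta^*)/2$, where $\theta^*$ is the muon decay angle.

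Near the endpoint $\epsilon\simeq y/(1-r)+(1-r)w$, and the tree-level distribution becomes

$$\frac{d\Gamma}{\Gamma}\simeq\frac{1-r}{r^2I}\big[6(1-r)^2w+12ry\big]\,dy\,dw .$$

The two terms come from longitudinal and transverse $W$ bosons. The normalization is the usual $WW^*$ integral [18],

$$I=\int dy\,\frac{\Lambda^{1/2}(\Lambda+12ry)}{(y-r)^2}=0.180,\qquad \Lambda=(1-r-y)^2-4ry .$$

The fraction with $\epsilon<\epsilon_0$ is thus $(1-r)^2(1+2r)\epsilon_0^3/(r^2I)=20.4\,\epsilon_0^3$. We multiply by $0.214\times0.108^2\times(1+0.9/0.67)$, which counts both $W^*\to\tau\nu$ and $W^*\to e\nu$. The result is $0.12\,\epsilon_0^3$.

Cut A1 reduces this further. The three recoiling particles are nearly collinear, and the charged one carries a momentum fraction $z\le1-r$. Their mass is

$$\epsilon m_h^2=\frac{m_{\nu\nu}^2+z|\mathbf T|^2}{1-z}.$$

At fixed momentum fractions, phase space is uniform in $m_{\nu\nu}^2$ and $|\mathbf T|^2$. The squared amplitude is proportional to the scalar product of the charged-lepton and muon-neutrino momenta. After the azimuthal average, it is a positive linear combination of $m_{\nu\nu}^2$ and $|\mathbf T|^2$.

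The variable $t=z|\mathbf T|^2/[(1-z)\epsilon_0m_h^2]$ therefore follows a mixture of the densities $3(1-t)^2$ and $6t(1-t)$, both bounded by 3. Any disc of radius 7 GeV in the $\mathbf T$ plane then contains a fraction of at most

$$\frac{3\,(7~{\rm GeV})^2\,(1-r)}{r\,\epsilon_0m_h^2}=\frac{0.0133}{\epsilon_0}.$$

This leaves at most $0.0016\,\epsilon_0^2$. Together with (9), the Higgs background in the relevant range $\epsilon_0\lesssim0.08$ satisfies

$${\rm BR}(\epsilon<\epsilon_0)\le C\epsilon_0^2,\qquad C=0.024 .\tag{10}$$

### B. Background and signal yields

Let $g$ be a standard Gaussian variable with distribution function $\Phi$, and define $J_n(\kappa)=\langle(\kappa+g)_+^n\rangle$. For integer $n$,

$$J_0=\Phi,\qquad J_1=\kappa\Phi+\Phi',\qquad J_{n+1}=\kappa J_n+nJ_{n-1}.$$

Fix the $Z$ decay, $K$ and $\mathbf u$. By (6), cut A3 requires $m_h\epsilon<\sigma(\kappa_1+g)-Y$. Using (10) and the independence of the two errors, the Higgs branching fraction that passes is at most

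$$\frac{C}{m_h^2}\,\Phi\Big(\kappa_2-\frac{\omega}{\sigma_0}\Big)\,\sigma^2J_2\Big(\kappa_1-\frac Y\sigma\Big).$$

Under $\mathbf u\to-\mathbf u$, $\sigma$ is even and $Y$ is odd. Since $J_2''=2\Phi\le2$, we have $J_2(\kappa-y)+J_2(\kappa+y)\le2J_2(\kappa)+2y^2$. The average over $\mathbf u$ is therefore at most

$$\frac{C}{m_h^2}\,\Phi\Big(\kappa_2-\frac{\omega}{\sigma_0}\Big)\Big[\bar\sigma^2J_2(\kappa_1)+\frac13|\mathbf K-\omega\boldsymbol\beta|^2\Big].\tag{11}$$

We write the total background as

$$N_B=\frac{Ne_0C}{m_h^2}\,(\Sigma_h+\Sigma_\nu+\Sigma_c)\tag{12}$$

and evaluate the three terms in turn.

**Fully visible $Z$ decays.** Here $K$ is due to ISR. Integrating (2), the probability of passing A2 and the second moment of $\omega$ weighted by that probability are

$$P_V=\Big(\frac{\sigma_0}{\omega_*}\Big)^{\beta_e}J_{\beta_e}(\kappa_2),\qquad \Omega=\frac{\beta_e\sigma_0^2}{2+\beta_e}\Big(\frac{\sigma_0}{\omega_*}\Big)^{\beta_e}J_{2+\beta_e}(\kappa_2).\tag{13}$$

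Let $\mathbf n$ be a beam direction in the Higgs frame and $\Theta$ the production angle. By aberration, the component of $\mathbf n$ along $\boldsymbol\beta$, averaged over the two beams, is

$$\frac{\beta_h\sin^2\Theta}{1-\beta_h^2\cos^2\Theta}\ \ge\ \beta_h\sin^2\Theta .$$

The even part of the $\Theta$ distribution is a mixture of $1+\cos^2\Theta$ and $\sin^2\Theta$, so $\langle\sin^2\Theta\rangle\ge3/5$. It follows that

$$\langle|\mathbf n-\boldsymbol\beta|^2\rangle\le1+\beta^2-\tfrac65\beta\beta_h=1.20 .$$

Including the boost factor $D^{\beta_e}$ raises this to 1.26. By convexity, the bound also covers radiation from both beams. Equation (11) gives

$$\Sigma_h=f_0\big[P_V\bar\sigma^2J_2(\kappa_1)+0.42\,\Omega\big].\tag{14}$$

**$Z$ decays with lost momentum.** For any $K$ we have $|\mathbf K-\omega\boldsymbol\beta|\le(1+\beta)\omega$. Maximizing each term of (11) over $\omega$ gives

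$$\Sigma_\nu=f_1\Big[\bar\sigma^2J_2(\kappa_1)+\frac{(1+\beta)^2}{3}\sigma_0^2M(\kappa_2)\Big],\qquad M(\kappa)=\max_{y>0}\,y^2\Phi(\kappa-y).\tag{15}$$

**Continuum $Z\tau\tau$.** Unlike (14) and (15), this term is an estimate and not a bound. Adding $Z$ emission from the electron and $\tau$ lines incoherently, the spectrum in the pair mass $m$ is

$$\frac{d\sigma}{dm}=\frac{2m\alpha_Z}{\pi s}\big[\sigma_{\tau\tau}(m^2)+\sigma_{\tau\tau}(s)\big]\left[\frac{s^2+(m^2+m_Z^2)^2}{sU}\ln\frac{U+V}{U-V}-\frac{2V}{s}\right].$$

Here $U=s-m^2-m_Z^2$, $V^2=U^2-4m^2m_Z^2$ and $\alpha_Z=0.354\,\alpha(m_Z)$.

At $m=m_h$ the two Born $\tau$-pair cross sections are 10.0 and 2.0 pb, and the last bracket is 2.92. This gives 0.134 fb/GeV, or 0.0089 GeV$^{-1}$ relative to the Born rate of 15 fb for $Zh\to Z\tau\tau$.

A pair with $m=m_h+\Delta$ has $R\simeq\epsilon p+(2\Delta/m_h-\epsilon)\ell$. It is described by (6) with $\omega\to\Delta$ and $Y\to-(1+\beta_u)\Delta$. Using $J_2(x)\le1+x^2$ and $\langle(1+\beta_u)^2\rangle\simeq1.2$, the integral over $\Delta>0$ is

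$$\Sigma_c\simeq(f_0+f_1)\,\varrho\,\sigma_0\big[(1+\kappa_1^2)\bar\sigma^2J_1(\kappa_2)+\kappa_1\bar\sigma\sigma_0J_2(\kappa_2)+0.4\,\sigma_0^2J_3(\kappa_2)\big],\tag{16}$$

where $\varrho$ is the relative rate per GeV. The region $\Delta<0$ adds about 5% or less.

At fixed $R^0$, ISR adds $\omega(1+\mathbf n\cdot\mathbf u)\ge0$ to $X$. Radiative return to the $Z$ peak needs $\omega\simeq29$ GeV, so it survives only when the $\tau$ closely follows the photon. We allow for these small terms by taking $\varrho=0.01$ GeV$^{-1}$.

**Signal.** We count only fully visible $Z$ decays. Such an event passes with probability $\Phi(\kappa_2-\omega/\sigma_0)\,\Phi(\kappa_1-Y/\sigma)$. After averaging over $\pm\mathbf u$, the second factor is at least $1/2$ for $\kappa_1\ge0$. Because $|\Phi''|\le0.242$, it is also at least $\Phi(\kappa_1)-0.121\,Y^2/v_0$.

We use the second bound for $\omega<1$ GeV and the first otherwise. The range $\omega<1$ GeV contains 73.4% of the events, and in it $\langle Y^2\rangle\le0.42\,\beta_e/(2+\beta_e)=0.023$ GeV$^2$. Let $P_1$ be the probability that $\omega<1$ GeV and A2 is passed. Then

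$$N_S\ge Ne_0f_0\,e_K\,{\rm BR}(h\to\mu\tau),\qquad e_K=\tfrac12P_V+P_1\big[\Phi(\kappa_1)-\tfrac12\big]-0.018 .\tag{17}$$

Table I evaluates these expressions. For $\kappa=1,\ 1.5,\ 2$ respectively, the constants needed are

- $J_{\beta_e}=0.843,\ 0.968,\ 1.047$;
- $J_{2+\beta_e}\le J_2^{1-\beta_e}J_3^{\beta_e}=2.10,\ 3.58,\ 5.63$, by Hölder's inequality;
- $M=0.71,\ 1.25,\ 2.04$.

| $a$ | $\kappa_1$ | $\kappa_2$ | $\bar\sigma^2$ | $\sigma_0^2$ | $P_V$ | $P_1$ | $\Omega$ | $\Sigma_h$ | $\Sigma_\nu$ | $\Sigma_c$ | $e_K$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 0.1 | 1.5 | 2 | 0.43 | 2.13 | 0.80 | 0.71 | 0.51 | 0.79 | 0.12 | 0.20 | 0.69 |
| 0.2 | 1 | 1.5 | 1.35 | 8.17 | 0.80 | 0.68 | 1.34 | 1.59 | 0.26 | 0.72 | 0.62 |
| 0.3 | 1 | 1 | 2.89 | 18.2 | 0.73 | 0.61 | 1.84 | 2.91 | 0.37 | 1.33 | 0.56 |

*Table I. Cuts and intermediate quantities. The variances, $\Omega$ and the $\Sigma$'s are in GeV$^2$.*

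### C. Reach at $\sqrt s=240$ GeV

We use the Poisson CL$_s$ limit with the observed count equal to the expected background. The excluded signal $N_{95}$ solves

$$P(n\le N_B\,|\,N_B+N_{95})=0.05\,P(n\le N_B\,|\,N_B).$$

For $N_B=1,2,4,6,10$, the solutions are $4.11,\ 4.82,\ 5.89,\ 6.73,\ 8.08$. They are reproduced by $N_{95}\simeq1.74+1.96\sqrt{N_B+0.47}$, which we use for other values of $N_B$. Table II gives the resulting limits.

| $N$ | $a=0.1$ | $a=0.2$ | $a=0.3$ |
|---|---|---|---|
| $1.2\times10^6$ (as in [3]) | $1.4\times10^{-5}$ (1.2) | $2.0\times10^{-5}$ (2.8) | $2.6\times10^{-5}$ (5.1) |
| $2.2\times10^6$ (FCC-ee) | $9.1\times10^{-6}$ (2.2) | $1.3\times10^{-5}$ (5.2) | $1.8\times10^{-5}$ (9.3) |
| $4\times10^6$ (CEPC) | $5.9\times10^{-6}$ (4.1) | $8.9\times10^{-6}$ (9.5) | $1.2\times10^{-5}$ (17) |

*Table II. Expected 95% CL limits on BR$(h\to\mu\tau)$, with $N_B$ in parentheses.*

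At equal $N$, the limit is stronger than that of [3] by a factor of 5.6 for $a=0.1$, and by a factor of 3 for $a=0.3$. The remaining comparisons use $a=0.1$.

To compare with [5], take 1 ab$^{-1}$, or $N=2.0\times10^5$, so that $N_B=0.20$. The significance used there is

$$\sqrt{2\big[(N_S+N_B)\ln(1+N_S/N_B)-N_S\big]}.$$

It reaches 3 at $N_S=2.5$, which corresponds to BR $=5.0\times10^{-5}$. This is about 50 times below their 250 GeV result and 12 times below their 1 TeV result. With the full FCC-ee sample, the same formula gives a $5\sigma$ discovery at $2.0\times10^{-5}$.

Reference [9] has a sample five times smaller than that of FCC-ee, so part of our gain over it is statistical. It lists 8 background events against 1983 signal events at BR $=10^{-2}$, so its background equals the signal at BR $=4\times10^{-5}$. For our selection this happens at $4\times10^{-6}$, with an overall efficiency of 0.25 in place of 0.44.

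There is limited room for further improvement. The likelihood ratio of any Poisson experiment is at least $e^{-N_S}$. Hence CL$_s\ge e^{-N_S}$, and fewer than 3.0 signal events can never be excluded. With the same $e_0$ and the same $Z$ modes (76.6% of all decays), no analysis at FCC-ee can go below $3.0\times10^{-6}$. Our limit is about three times this value.

We have not calculated backgrounds from misidentified particles. In the $e\mu jj$ simulation of [6], only processes containing $\tau$ pairs survived, but hadronic $\tau$ candidates need a dedicated study. Three additional events at FCC-ee would raise our limit to $1.2\times10^{-5}$, and ten would raise it to $1.6\times10^{-5}$. At $N=1.2\times10^6$, about 130 would be needed to erase the gain over [3].

### D. Prospects with modified $hVV$ couplings

Reference [5] also considered rescaled $hVV$ couplings and dimension-6 operators. Our treatment of the signal and the Higgs backgrounds uses only the scalar nature of $h$, the two-body kinematics (1), and $\langle\sin^2\Theta\rangle\ge3/5$. These hold for any $hZZ$ or $hZ\gamma$ vertex, and the sum rule (8) holds for any $Z$ polarization.

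Such modifications therefore leave the formulas intact. They enter only through the inputs $N$, $C$, $\omega_*$ and $\varrho$.

## V. Summary and conclusions

We have constructed a recoil variable for $h\to\mu\tau$ in $Zh$ events that is independent of the jet energy scale. For a perfectly measured recoil, it bounds the muon energy deficit from above in every Higgs decay. Its error is independent of the energy imbalance used to veto radiation and neutrinos, and its mean variance is fixed by momentum conservation. These properties allow the signal and the Higgs backgrounds to be bounded without a model of fragmentation.

Within the detector model of Section II, the expected limit is $9\times10^{-6}$ at FCC-ee and $6\times10^{-6}$ at CEPC for $a=0.1$. It becomes $1.8\times10^{-5}$ and $1.2\times10^{-5}$ for $a=0.3$. These are analytic projections. The flat preselection efficiency, the Gaussian response and the misidentification rates remain to be tested by full simulation.
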